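\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Rumor Spreading on Arbitrary Expanders of Large Degree or Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speed of randomized rumor spreading is known precisely on random graphs and on very good expanders, where the informed set grows like a branching process. On a general expander this approximation can be wrong by an arbitrarily large factor.

We determine, up to $o(\ln n)$, the number of rounds needed to inform almost all vertices from a typical source in every regular expander whose degree or girth tends to infinity. The spectral gap may be any positive constant. The answer is a deterministic recursion that counts paths, and stops counting between two points once the expected number of paths between them reaches one. The same recursion covers push, pull and push\&pull, with or without transmission failures. Without any expansion hypothesis, it gives the probability that the rumor travels between two given vertices in $t$ rounds up to a factor $e^{o(t)}$. This determines the passage times in all regular graphs of bounded degree and large girth.
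\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rumor Spreading and the Branching Approximation}

In the \emph{push model}, one vertex of a graph starts with a rumor, and in every round each informed vertex sends it to a random neighbor. In the \emph{pull model} every vertex asks a random neighbor for it, and \emph{push\&pull} does both. A central problem is to read off the speed of these processes from the graph.

Frieze and Grimmett~\cite{FG} showed that push informs the complete graph on $n$ vertices in $(1+o(1))(\log_2 n+\ln n)$ rounds with high probability (whp). For the random $d$-regular graph, Fountoulakis and Panagiotou~\cite{FP} found the broadcast time
\begin{equation}\label{eq:FP}
(1+o(1))\left(\frac{\ln n}{\ln (2(1-\frac1d))}+\frac{\ln n}{-d\ln(1-\frac1d)}\right).
\end{equation}
The first term is the time needed to inform almost all vertices, and the second is spent on the remaining few. They also showed that dense, nearly optimal spectral expanders behave like the complete graph. Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun~\cite{PPSS} extended this to all expanders with nontrivial eigenvalues $o(d)$. Daknama, Panagiotou and Reisser~\cite{DPR} treated pull, push\&pull and failures under the same hypothesis. For first passage percolation, Dey and Kim~\cite{DK} obtained the limit laws of the complete graph from a spectral gap and a bound on return probabilities that forces polynomial degrees.

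In all these cases the rumor grows as if it never returned to an informed vertex. For an expander with an arbitrary fixed gap, the order $\ln n$ is known~\cite{CGLP}, but to our knowledge the leading constant is not. The natural guess comes from a branching random walk: a vertex should be informed when the expected number of paths reaching it passes one. Martinsson~\cite{Mar} characterized when this guess is right for first passage percolation on Cartesian powers. He showed that it fails when a typical path contains a segment whose ends are joined by too many paths, and he did not determine the passage time in that case.

\subsection{Our Contribution}

We give the correction to the branching approximation on every regular graph of large degree or large girth.

Throughout, $G$ is a connected $d$-regular graph on $n$ vertices with $d\ge3$. Let $L$ be the largest integer such that $d\ge 9^L$ or the girth of $G$ exceeds $2L$. A sequence of graphs is \emph{locally sparse} if $L\to\infty$. It consists of \emph{expanders} if, for some fixed $\Phi>0$, every set $S$ of at most $n/2$ vertices sends at least $\Phi d|S|$ edges to its complement. We put
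\[
\kappa=\frac{5\ln L}{L}\qquad\text{and}\qquad \eps=L^{-1/4}.
\]

An \emph{arc} is an ordered pair $a=(a^-,a^+)$ of adjacent vertices. A \emph{protocol} opens a random set of arcs in each round, independently and with the same law in all rounds. A vertex informed before a round informs the heads of its open arcs. We call it a \emph{$q$-protocol} if
\begin{enumerate}
\item[(P1)] every arc is open with probability $q$;
\item[(P2)] for disjoint vertex sets $S,S'$ joined by $e(S,S')$ edges, the probability that no arc from $S$ to $S'$ is open is at most $(1-q)^{e(S,S')}$.
\end{enumerate}
Since $1-k/d\le(1-1/d)^k$, push and pull are $q$-protocols with $q=1/d$, and push\&pull is one with $q=1-(1-1/d)^2$. If each call succeeds independently with probability $p$, replace $1/d$ by $p/d$. We assume that $c_0\le qd\le2$ for a fixed $c_0>0$. Let $T(u,v)$ be the round in which $v$ is informed when the rumor starts at $u$.

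\subsubsection{The recursion}

Write $a\to b$ if $b^-=a^+$ and $b^+\ne a^-$. A \emph{sketch of type} $(a,b,r)$ is a sequence of \emph{entries}
\[
(a_0,t_0),\dots,(a_\ell,t_\ell),\qquad a_0=a,\quad a_\ell=b,\quad 0=t_0<\dots<t_\ell=r,
\]
in which each of the $\ell\ge1$ steps is labeled as a \emph{link} or a \emph{jump}. The $i$th step may be a link only if $a_{i-1}\to a_i$. A link records that the rumor crosses $a_{i-1}$ in round $t_{i-1}$ and then waits for $a_i$, which next opens in round $t_i$. A jump leaves unspecified how the rumor gets from one entry to the next. The \emph{weight} of a sketch $A$ is
\[
w(A)=q^{\ell-1}\prod_{i:\ \text{step $i$ is a link}}(1-q)^{t_i-t_{i-1}-1},
\]
and its \emph{shape} is the set of the time intervals $[t_{i-1},t_i]$ of its jumps. We call $r$ the \emph{duration}. Two entries $i<j$ \emph{span} the type $(a_i,a_j,t_j-t_i)$.

By induction on the duration, we declare some types \emph{saturated}. A sketch of duration $r$ is \emph{reduced} if
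\begin{enumerate}
\item[(R1)] every jump spans a saturated type of duration less than $r$;
\item[(R2)] no two non-consecutive entries span a saturated type, except possibly the first and the last entry.
\end{enumerate}
Define
\begin{equation}\label{eq:Z}
Z(a,b,r)=\max_{\sigma}\ \sum\bigl\{w(A):A\text{ is reduced, of type $(a,b,r)$ and shape $\sigma$}\bigr\},
\end{equation}
and call $(a,b,r)$ \emph{saturated} if $Z(a,b,r)\ge1$. Finally, set
\begin{align*}
M_t(u,v)&=\max\bigl\{\min\{1,Z(a,b,r)\}:a^+=u,\ b^-=v,\ 1\le r\le t+1\bigr\},\\
\tau(G)&=\min\Bigl\{t:\sum_{u,v}M_t(u,v)\ge n^{2-\eps}\Bigr\}.
\end{align*}
These numbers depend only on $G$ and $q$.

\subsubsection{Expanders}

Our main result says that $\tau(G)$ is the time at which the rumor takes over.

\begin{theorem}\label{thm:main}
Consider a $q$-protocol on a locally sparse sequence of expanders. Then $\tau(G)=\Theta(\ln n)$, and for all but $o(n)$ starting vertices the following hold whp.
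\begin{enumerate}
\item[(a)] After $\tau(G)-1$ rounds, only $o(n)$ vertices are informed.
\item[(b)] After $\tau(G)+O(\eps\ln n)$ rounds, all but $o(n)$ vertices are informed.
\end{enumerate}
If the graphs are vertex-transitive, this holds for every starting vertex.
\end{theorem}

Thus $\tau(G)$ takes the place of the first term of~\eqref{eq:FP}. In Section~\ref{sec:examples} we evaluate it under a spectral condition and recover that term. We also construct expanders on which $\tau(G)$ exceeds the branching prediction by an arbitrarily large factor. For bounded $d$ there are only polynomially many reduced sketches of duration $O(\ln n)$, so $\tau(G)$ can be computed in deterministic polynomial time.

We do not determine the time spent on the last $o(n)$ vertices of an expander. It is not a function of $G$ and $q$ alone, since push and pull already differ by $(1+o(1))\ln n$ rounds on the complete graph~\cite{DPR}.

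\subsubsection{Graphs without expansion}

Theorem~\ref{thm:main} rests on an estimate that holds for every pair of vertices and at all times.

\begin{theorem}\label{thm:prob}
If $L\ge100$, then for every $q$-protocol, all $u,v$ and all $t\ge0$,
\[
\tfrac12e^{-\kappa(t+1)}M_t(u,v)\ \le\ \prob(T(u,v)\le t)\ \le\ 4(t+1)e^{\kappa(t+1)}M_t(u,v).
\]
\end{theorem}

In bounded degree this determines the individual passage times. Let
\[
\tau(u,v)=\min\{t:M_t(u,v)\ge e^{-\eps t}\}.
\]

\begin{theorem}\label{thm:girth}
Fix $d\ge3$, and consider a $q$-protocol on a sequence of connected $d$-regular graphs whose girth tends to infinity. For any vertices $u,v$, whp
\[
|T(u,v)-\tau(u,v)|=o(\tau(u,v)+\ln n).
\]
If the diameter is $\omega(\ln n)$, then whp the rumor started at $u$ informs the whole graph in $(1+o(1))\max_v\tau(u,v)$ rounds.
\end{theorem}

\subsection{The proof in a nutshell}

Every path taken by the rumor can be shortened to a reduced sketch by replacing saturated segments with jumps. These jumps last more than $L$ rounds, so few shapes occur. A union bound then gives the upper bound in Theorem~\ref{thm:prob}.

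For the lower bound we undo the jumps, filling each of them recursively at random. The key point, Lemma~\ref{lem:spread}, is that the resulting measure on paths is \emph{spread}: no partial description of a path gets more mass than its weight. There is no loss at all, however deeply the jumps are nested. This is why~\eqref{eq:Z} takes a maximum over shapes rather than a sum. Two paths can overlap in only $e^{o(t)}$ significant ways, so a second moment computation finishes the proof.

On an expander, a connection probability of $n^{-o(1)}$ still has to be raised to $1-o(1)$. If no vertex reaches $n^{1-o(1)}$ others in half the time, the number of connected pairs is concentrated. If some vertex does, time reversal lets us use it as a relay.

Weighted second moments for paths are a classical tool in percolation~\cite{Lyons,BPP}. Spread measures are due to Talagrand~\cite{Tal}; see also~\cite{FKNP,MNSZ}. Rule (R2) is motivated by Martinsson's criterion~\cite{Mar}. What is new here is the recursion, the spread measure that it produces, and the resulting formulas.

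\section{Probabilistic inequalities}

We use two standard results; see~\cite[Chapter 2]{JLR}.

\begin{theorem}[Harris]\label{thm:harris}
If $B$ is an increasing and $D$ a decreasing event determined by finitely many independent $0/1$ variables, then $\prob(B\cap D)\le\prob(B)\prob(D)$.
\end{theorem}

\begin{theorem}[Azuma]\label{thm:azuma}
Let $(Y_j)$ be a martingale with $|Y_j-Y_{j-1}|\le c$. For $s\ge0$, each of the events $Y_t-Y_0\ge s$ and $Y_t-Y_0\le-s$ has probability at most $\exp(-s^2/(2c^2t))$.
\end{theorem}

We also use the estimate
\begin{equation}\label{eq:binom}
\sum_{k\le\delta r}\binom rk\le(e/\delta)^{\delta r}\qquad(0<\delta\le1).
\end{equation}

\section{Properties of sketches and saturated types}

\subsection{Routes}

A \emph{route} is a sketch without jumps. It \emph{refines} a sketch $A$ of the same type if it contains all entries and all links of $A$. A sketch is \emph{open} if $a_i$ is open in round $t_i$ for $0<i<\ell$ and, whenever step $i$ is a link, $a_i$ is closed in all rounds strictly between $t_{i-1}$ and $t_i$. There is at most one condition in each round, so by (P1)
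\begin{equation}\label{eq:open}
\prob(A\text{ is open})=w(A).
\end{equation}

Let $W(a,b,r)$ be the total weight of the routes of type $(a,b,r)$. Let $N_j(x,y)$ be the number of non-backtracking walks of length $j$ from $x$ to $y$, and put
\[
K_r=\sum_{j=0}^{r-1}\binom{r-1}{j}q^j(1-q)^{r-1-j}N_j,\qquad \rho=1+(d-2)q.
\]
The rows of the matrix $K_r$ all have the same sum, which is at most $\frac32\rho^{r-1}$. Note that $1+c_0/3\le\rho\le3$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] $Z(a,b,r)\le W(a,b,r)\le K_r(a^+,b^-)$.
\item[(b)] If $d\ge9^L$ and $r\le L$, then $\sum_{j\ge1}\binom{r-1}jq^jN_j(x,y)\le3^{-L}$ for all $x,y$.
\item[(c)] A type $(a,b,r)$ with $r\le L$ and $a^+\ne b^-$ is not saturated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $r$. In a reduced sketch, replace each jump by a route of the type that it spans. By (R1) and induction, the routes available for a jump have total weight at least one. Distinct sketches of the same shape produce distinct routes, so $Z\le W$. The second inequality holds because the intermediate arcs of a route form a non-backtracking walk from $a^+$ to $b^-$.

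(b) Since $N_j(x,y)\le d^{j-1}$, the sum is at most $(1+qd)^{L}/d\le3^{-L}$.

(c) If $d\ge9^L$, combine (a) and (b). If the girth exceeds $2L$, at most one non-backtracking walk of length less than $L$ leads from $a^+$ to $b^-$, and it is not empty. Then $K_r(a^+,b^-)$ is zero or a single binomial probability smaller than one.
\end{proof}

In particular,
\begin{equation}\label{eq:rowsum}
\sum_vM_t(u,v)=O(\rho^t).
\end{equation}

\subsection{A spread measure on routes}

\begin{lemma}\label{lem:spread}
For every type $(a,b,r)$ there is a measure $\nu$ on its routes, of total mass $\min\{1,Z(a,b,r)\}$, such that for every sketch $A$ of this type
\[
\nu(\{\gamma:\gamma\text{ refines }A\})\le w(A).
\]
\end{lemma}

\begin{proof}
We use induction on $r$. Write $Z=Z(a,b,r)$, and let $\sigma$ attain the maximum in~\eqref{eq:Z}. Give each reduced sketch $R$ of shape $\sigma$ the mass $w(R)/\max\{1,Z\}$. Each jump of $R$ spans a saturated type of smaller duration, for which induction provides a probability measure on routes. Fill the jumps with independent samples from these measures. This defines $\nu$, and its total mass is as claimed.

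Fix $A$. Every route in the support of $\nu$ has entries at the endpoints of the intervals of $\sigma$. We may therefore assume that no link of $A$ has such an endpoint in its interior. Call an entry of $A$ \emph{inner} if its time lies in the interior of an interval of $\sigma$, and call a link of $A$ \emph{inner} if it lies within such an interval. All other entries and links are \emph{outer}. Both ends of an outer link are outer entries. Write $w(A)=w_{\rm in}w_{\rm out}$, where $w_{\rm in}$ collects the factors of the inner entries and links.

Suppose that the route obtained from $R$ refines $A$. Then
\begin{equation}\label{eq:outer}
R\text{ contains all outer entries and outer links of }A.
\end{equation}
Moreover, the filling of each jump of $R$ refines the sketch formed by the two ends of that jump and the inner entries and links of $A$ between them. By induction and independence, given $R$, this has probability at most $w_{\rm in}$. It remains to show that the sketches $R$ satisfying~\eqref{eq:outer} have total mass at most $w_{\rm out}$.

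Cut $R$ into pieces at the outer entries of $A$. Then $w(R)$ is the product of the weights of the pieces and a factor $q$ for each cut. These factors $q$ also appear in $w_{\rm out}$. We sum over each piece separately. Its type and shape are prescribed by $A$ and $\sigma$, and there are four cases for its time interval $I$.
\begin{itemize}
\item $I$ is an outer link of $A$. There is one choice, and its weight is the corresponding factor of $w_{\rm out}$.
\item $I\in\sigma$. There is one choice, a jump of weight one.
\item $I=[0,r]$. The sum is at most $Z$, which is cancelled by the normalization.
\item Otherwise the piece is a reduced sketch of smaller duration. If its type is not saturated, the sum is less than one by~\eqref{eq:Z}. If its type is saturated, (R2) for $R$ forces the piece to be a single step. As $I\notin\sigma$, this step is a link, of weight at most one.
\end{itemize}
Multiplying these bounds gives $w_{\rm out}$.
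\end{proof}

\section{Analysis of the Passage Times}

In this section we prove Theorems~\ref{thm:prob} and~\ref{thm:girth}.

\subsection{The upper bound}\label{sec:upper}

We may assume $M_t(u,v)<1$, so in particular $u\ne v$. Fix two arcs entering $u$ and two arcs leaving $v$.

Suppose that $T(u,v)\le t$. Tracing back who informed whom gives distinct vertices $u=x_0,\dots,x_k=v$, informed in rounds $0=t_0<\dots<t_k\le t$. The arc $a_i=(x_{i-1},x_i)$ is open in round $t_i$. It is closed in the rounds strictly between $t_{i-1}$ and $t_i$, as otherwise $x_i$ would have been informed earlier. Among the fixed arcs choose $a_0$ and $a_{k+1}$ with $a_0\to a_1$ and $a_k\to a_{k+1}$, and set $t_{k+1}=t_k+1$. We obtain an open route of duration $r\le t+1$.

As long as two entries violate (R2), delete all entries between them and join them by a jump. We call this procedure \emph{reduction}. It ends with a reduced sketch, which is still open. Each jump joins two entries $i,j$ of the original route with $j\ge i+2$. Hence $a_i^+=x_i\ne x_{j-1}=a_j^-$, and by Lemma~\ref{lem:basic}(c) the jump lasts more than $L$ rounds.

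A shape is determined by its sets of left and right endpoints. By~\eqref{eq:binom}, at most $(eL)^{2r/L}\le e^{\kappa r}$ shapes consist only of intervals longer than $L$. For each type and shape, \eqref{eq:open} bounds the probability that some reduced sketch is open by $Z(a_0,a_{k+1},r)\le M_t(u,v)$. At most $4(t+1)$ types occur, which proves the upper bound in Theorem~\ref{thm:prob}.

\subsection{The independent protocol}

The \emph{independent protocol} opens all arcs independently with probability $q$. It is a $q$-protocol, and its law is unchanged if we reverse both time and all arcs. We write $\prob^*$ for its probabilities.

\begin{lemma}\label{lem:dom}
Every $q$-protocol satisfies $\prob(T(u,v)\le t)\ge\prob^*(T(u,v)\le t)$.
\end{lemma}

\begin{proof}
Replace the rounds by rounds of the independent protocol, one at a time. Condition on all rounds except the one being replaced. Let $S$ be the set informed before it, and let $S'$ be the set of vertices from which the later rounds carry the rumor to $v$ by time $t$. If $S$ meets $S'$, this round is irrelevant. Otherwise $T(u,v)\le t$ if and only if it opens an arc from $S$ to $S'$. By (P2), the replacement does not increase this probability.
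\end{proof}

\subsection{The lower bound}

If a route of type $(a,b,r)$ is open, then $T(a^+,b^-)\le r-1$. By Lemma~\ref{lem:dom}, the next lemma therefore completes the proof of Theorem~\ref{thm:prob}.

\begin{lemma}\label{lem:second}
Let $L\ge100$ and $M=\min\{1,Z(a,b,r)\}$. In the independent protocol, some route of type $(a,b,r)$ is open with probability at least $\frac12e^{-\kappa r}M$.
\end{lemma}

\begin{proof}
Assume $M>0$, take $\nu$ from Lemma~\ref{lem:spread}, and let
\[
Y=\sum_\gamma\frac{\nu(\gamma)}{w(\gamma)}\mathbf 1[\gamma\text{ is open}].
\]
Then $\ex Y=M$. Since $\prob^*(Y>0)\ge(\ex Y)^2/\ex Y^2$, it suffices to prove
\begin{equation}\label{eq:second}
\ex Y^2=\sum_{\gamma,\gamma'}\nu(\gamma)\nu(\gamma')\frac{\prob^*(\gamma,\gamma'\text{ are open})}{w(\gamma)w(\gamma')}\le2e^{\kappa r}M.
\end{equation}
We consider only pairs of routes that can be open simultaneously.

\smallskip\noindent\emph{Correlations.}
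In each round $0<j<r$, a route imposes a condition on one arc, namely the arc of its first entry at a time $\ge j$. If this arc is the same for $\gamma$ and $\gamma'$, then so is that entry. Otherwise one route would need the arc to be open in a round in which the other needs it to be closed.

Let $s(\gamma,\gamma')$ be the product of those factors of $w(\gamma')$ that belong to common entries of the two routes, or to links of $\gamma'$ ending in a common entry. All other conditions of $\gamma'$ are independent of those of $\gamma$. Hence the fraction in~\eqref{eq:second} is at most $1/s(\gamma,\gamma')$.

\smallskip\noindent\emph{Gaps.}
The common entries divide $[0,r]$ into intervals. Call such an interval a \emph{gap} if at least one of the two routes has an entry in its interior. A gap is \emph{long} if it lasts more than $L$ rounds, and \emph{short} otherwise. A short gap is \emph{marked} if $\gamma'$ has an entry in its interior. The sum in~\eqref{eq:second} is symmetric. At the cost of a factor $2$, we may thus restrict it to pairs for which at least half of the short gaps are marked.

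If the girth exceeds $2L$, there are no short gaps. Indeed, inside a short gap the routes would follow non-backtracking walks of length less than $L$ with the same ends, and hence the same nonempty walk. They would start by waiting for the same arc, and so would have a common entry inside the gap.

\smallskip\noindent\emph{Records.}
Fix $\gamma$. The \emph{record} of $\gamma'$ consists of the time intervals of the gaps, the marks, and, for each long gap, the time of the last entry of $\gamma'$ before its right end. The record determines the common entries, which are the entries of $\gamma$ outside the interiors of the gaps.

Form a sketch $A$ from $\gamma'$ as follows. In each long gap whose interior contains entries of $\gamma'$, keep only the last of them, and make the step leading to it a jump. Then $\gamma'$ refines $A$. The value $s(\gamma,\gamma')$ is determined by $\gamma$ and $A$, and all its factors appear in $w(A)$. Therefore
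\[
w(A)/s(\gamma,\gamma')\le q^{k(A)},
\]
where $k(A)$ counts the entries of $A$ that are not common. By Lemma~\ref{lem:spread}, the sum of $\nu(\gamma')/s(\gamma,\gamma')$ over the routes with a given record is at most the sum of $q^{k(A)}$ over the possible sketches $A$.

We bound this sum gap by gap. A long gap contains at most one entry of $A$ in its interior, at a recorded time and with at most $d-1$ possible arcs. It contributes a factor of at most $\max\{1,(d-1)q\}\le2$. A marked gap contributes at most $3^{-L}$ by Lemma~\ref{lem:basic}(b), and an unmarked short gap contributes $1$. So a record with $m$ short gaps contributes at most $2^{r/L}3^{-Lm/2}$.

The long gaps of a record are described by three sets of at most $r/L$ times, giving at most $(eL)^{3r/L}$ choices. At each of the $r$ possible starting times there are at most $2L$ choices for a short gap and its mark. Summing over the records and then over $\gamma$, we get
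\[
\ex Y^2\le2M\cdot2^{r/L}(eL)^{3r/L}\bigl(1+2L\,3^{-L/2}\bigr)^r\le2e^{\kappa r}M.\qedhere
\]
\end{proof}

\subsection{Bounded degree: proof of Theorem~\ref{thm:girth}}

Note that $L\le\log_2n$ and $\kappa=o(\eps)$. Assume $u\ne v$, and write $\tau=\tau(u,v)$. Theorem~\ref{thm:prob} gives
\[
\prob(T(u,v)<\tau)\le4\tau e^{\kappa\tau-\eps(\tau-1)},
\]
which tends to zero if $\tau\ge\eps^{-2}$. Smaller values of $\tau$ are $o(\ln n)$, so the lower bound on $T(u,v)$ follows.

For the upper bound, Lemma~\ref{lem:dom} lets us work with the independent protocol. There, passage times are distances with respect to independent geometric arc lengths of mean $1/q$. Let $h(S)$ be the expected distance from a set $S$ to $v$, and let $S^+$ consist of $S$ and its neighbors. If $v\notin S$, a shortest path from $S^+$ to $v$ can be chosen to avoid $S$, using only the lengths of arcs that avoid $S$. Prefixing one arc from $S$ shows that $h(S)\le h(S^+)+1/q$.

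Let $I_j$ be the set informed after $j$ rounds. Then $h(I_j)+j$, stopped at time $T(u,v)$, is a martingale. Its increments are bounded by $1/q$, because $I_j\subseteq I_{j+1}\subseteq I_j^+$. With $\mu=h(\{u\})$, Theorem~\ref{thm:azuma} yields
\begin{equation}\label{eq:tails}
\begin{aligned}
\prob^*(T(u,v)\le t)&\le e^{-q^2(\mu-t)^2/(2t)}\qquad(1\le t\le\mu),\\
\prob^*(T(u,v)>t)&\le e^{-q^2(t-\mu)^2/(2t)}\qquad(t\ge\mu).
\end{aligned}
\end{equation}
Theorem~\ref{thm:prob} gives $\prob^*(T(u,v)\le\tau)\ge e^{-2\eps\tau-1}$ for large $L$. The first inequality then forces
\[
\mu\le\tau+O(\sqrt\eps\,\tau+\sqrt\tau).
\]
By the second, whp $T(u,v)\le\tau+\eps^{1/3}(\tau+\ln n)$.

Finally, suppose that the diameter is $\omega(\ln n)$. By Lemma~\ref{lem:basic}(a), $\tau(u,v)$ is at least the distance from $u$ to $v$, so $\tau^*=\max_v\tau(u,v)=\omega(\ln n)$. For fixed $\delta>0$, \eqref{eq:tails} gives $\prob(T(u,v)>(1+\delta)\tau^*)=o(1/n)$ uniformly in $v$. A union bound gives the upper bound on the broadcast time, and a vertex attaining $\tau^*$ gives the lower bound.\qed

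\section{Rumor spreading on expanders: proof of Theorem~\ref{thm:main}}

Constants may depend on $c_0$ and $\Phi$. Since $L\le\log_2n$, we have $\eps^3\ln n\to\infty$, and $n^{\eps}$ grows faster than every power of $\ln n$. The three lemmas below concern the independent protocol. By its symmetry, every statement about the vertices reached from a set also holds for the vertices that reach it.

\begin{lemma}\label{lem:growth}
Let $\alpha=c_0\Phi/12$. Starting from a nonempty informed set $S$, the expected fraction of uninformed vertices after $k$ rounds is at most $e^{-\alpha k}n/|S|$.
\end{lemma}

\begin{proof}
Let $\psi(S)=(n-|S|)/|S|$. It suffices to show that one round multiplies $\psi$ by at most $1-\alpha$ in expectation. Assume $|S|<n$. The number $Y$ of newly informed vertices is a sum of independent indicators. Since $1-e^{-x}\ge x/3$ on $[0,2]$, its mean $\mu$ satisfies
\[
\frac{c_0\Phi|S|(n-|S|)}{3n}\le\frac{q\,e(S,S^c)}3\le\mu\le2|S|.
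\]
By the Cauchy--Schwarz inequality, the expected decrease of $\psi$ is
\[
\frac n{|S|}\,\ex\frac Y{|S|+Y}\ge\frac n{|S|}\cdot\frac{\mu}{|S|+1+\mu}\ge\frac{n\mu}{4|S|^2}\ge\alpha\psi(S).\qedhere
\]
\end{proof}

Let $X_t$ be the number of ordered pairs $(u,v)$ such that rounds $1,\dots,t$ carry the rumor from $u$ to $v$. Let $H_s$ be the maximum, over all vertices, of the expected number of vertices reached from it in $s$ rounds. The next lemma is a form of the tree-graph inequalities of Aizenman and Newman~\cite{AN}.

\begin{lemma}\label{lem:var}
The following hold.
\begin{enumerate}
\item[(a)] $\Var X_t\le t^2nH_{\lfloor t/2\rfloor}\,\ex X_t$.
\item[(b)] Fix a vertex $z$, and let $Y_i$ count the vertices reached from $z$ using rounds $i+1,\dots,i+s$. Then $\Cov(Y_i,Y_{i'})\le H_s\sum_{0\le k<s-|i-i'|}H_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{chain} is a walk whose arcs are assigned strictly increasing rounds. It is open if every arc is open in its round. The rumor passes from $u$ to $v$ in a given set of rounds exactly when some such chain is open. Order these chains, and condition on $\Gamma$ being the first open one. On the variables outside $\Gamma$ this is a decreasing event. By Theorem~\ref{thm:harris}, it does not increase the probability of any increasing event in those variables.

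(a) Consider an open chain joining another pair. Either it shares no variable with $\Gamma$, or it shares a first and a last one, in rounds $j\le j'$. In the latter case its part before round $j$ ends at a vertex determined by $\Gamma$ and $j$. Its part after round $j'$ starts at a vertex determined by $\Gamma$ and $j'$. Both parts avoid $\Gamma$, and they use different rounds. Hence the conditional expectation of $X_t$ is at most
\[
\ex X_t+\sum_{1\le j\le j'\le t}H_{j-1}H_{t-j'}\le\ex X_t+t^2nH_{\lfloor t/2\rfloor},
\]
because $\min\{j-1,t-j'\}\le t/2$. Summing over $(u,v)$ and $\Gamma$ proves (a).

(b) Let $i\le i'$, and let $\Gamma$ be the first open chain from $z$ to a vertex counted by $Y_{i'}$. A chain counted by $Y_i$ either avoids $\Gamma$ or uses it for the last time in a round $j'>i'$. So the conditional expectation of $Y_i$ is at most $\ex Y_i+\sum_{i'<j'\le i+s}H_{i+s-j'}$. Sum as before, and use $\ex Y_{i'}\le H_s$.
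\end{proof}

\begin{lemma}\label{lem:boost}
Suppose that $t=O(\ln n)$ and $\ex X_t\ge n^{2-3\eps/2}$. Put $m=\lceil\eps\ln n\rceil$. Then there is a constant $C$ such that whp $X_{t+2m}\ge n^{2-C\eps}$.
\end{lemma}

\begin{proof}
Let $s_0=\lfloor t/2\rfloor$. If $H_{s_0}<n^{1-2\eps}$, Lemma~\ref{lem:var}(a) gives
\[
\Var X_t/(\ex X_t)^2\le t^2n^{-\eps/2}=o(1),
\]
and Chebyshev's inequality proves the claim.

Suppose now that $H_{s_0}\ge n^{1-2\eps}$. Choose $s\le s_0$ to maximize $e^{-\eps s}H_s$, and let $z$ attain $H_s$. Then
\[
H_s\ge e^{-\eps s_0}H_{s_0}=n^{1-O(\eps)},\qquad H_k\le e^{-\eps(s-k)}H_s\quad(k\le s).
\]
Lemma~\ref{lem:var}(b) gives $\Cov(Y_i,Y_{i'})\le\eps^{-1}e^{-\eps|i-i'|}H_s^2$. Thus the average of $Y_0,\dots,Y_{m-1}$ has mean $H_s$ and variance at most $3H_s^2/(m\eps^2)=o(H_s^2)$. Whp one of these variables is at least $H_s/2$, so $z$ reaches at least $H_s/2$ vertices within $s_0+m$ rounds.

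By symmetry, whp at least $H_s/2$ vertices reach $z$ within $s_0+m$ rounds. Apply this to the first $s_0+m$ rounds, and the previous statement to the next $s_0+m$. Then whp $X_{t+2m}\ge H_s^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\tau=\tau(G)$. By Lemma~\ref{lem:growth}, $\ex X_t\ge n^2/2$ for some $t=O(\ln n)$. The upper bound in Theorem~\ref{thm:prob} then gives $\sum_{u,v}M_t(u,v)\ge n^{2-\eps}$, since $\kappa=o(\eps)$. Together with~\eqref{eq:rowsum}, this shows $\tau=\Theta(\ln n)$.

By the minimality of $\tau$ and Theorem~\ref{thm:prob},
\[
\sum_{u,v}\prob(T(u,v)\le\tau-1)\le4\tau e^{\kappa\tau}n^{2-\eps}=o(n^2).
\]
Markov's inequality gives (a).

For (b), consider the independent protocol. The lower bound in Theorem~\ref{thm:prob} gives $\ex X_\tau\ge n^{2-3\eps/2}$, so Lemma~\ref{lem:boost} applies. Take three consecutive blocks of $k$, $\tau+2m$ and $k$ rounds, where $k=\lceil(C+1)\eps\ln n/\alpha\rceil$. Let $S$ be the set of vertices that reach at least $n^{1-C\eps}/2$ vertices in the middle block. By Lemma~\ref{lem:boost}, whp $|S|\ge n^{1-C\eps}/2$. Condition on a middle block with this property.

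By the reversed form of Lemma~\ref{lem:growth}, the expected fraction of vertices that fail to reach $S$ in the first block is at most $2n^{-\eps}$. If $u$ does reach $S$, Lemma~\ref{lem:growth} shows that the expected fraction of vertices not reached from $u$ after the last block is also at most $2n^{-\eps}$. Hence
\[
\sum_{u,v}\prob^*(T(u,v)>\tau+2m+2k)=o(n^2).
\]
Lemma~\ref{lem:dom} and Markov's inequality give (b).

Both parts used only bounds in terms of $M_t$ and $\prob^*$, which are invariant under automorphisms. In a vertex-transitive graph they therefore hold for every starting vertex.
\end{proof}

\section{Evaluating the recursion}\label{sec:examples}

\subsection{When saturation is rare}

Under a spectral condition the recursion gives the branching value $\ln n/\ln\rho$. For push we have $\rho=2(1-1/d)$, as in~\eqref{eq:FP}.

\begin{proposition}\label{prop:spectral}
Consider a locally sparse sequence in which all adjacency eigenvalues but the largest have modulus at most $\mu+(d-1)/\mu$, where $\mu\ge\sqrt{d-1}$. Suppose that $\theta=1-q+q\mu$ satisfies $\theta^2\le(1-c)\rho$ for a fixed $c>0$. Then $\tau(G)=(1+o(1))\ln n/\ln\rho$.
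\end{proposition}

For push with $d\to\infty$, for example, it suffices that these eigenvalues have modulus at most $0.41d$.

\begin{proof}
The lower bound follows from~\eqref{eq:rowsum}. For the upper bound, recall that $N_j$ is a polynomial in the adjacency matrix. Its value at an eigenvalue $\lambda$ is $h_j-h_{j-2}$, where $h_j=\sum_{i=0}^jz_1^iz_2^{j-i}$ and $z_1,z_2$ are the roots of $z^2-\lambda z+d-1$. (Put $h_j=0$ for $j<0$.) For the nontrivial eigenvalues $|z_1|,|z_2|\le\mu$, so this value has modulus at most $2(j+1)\mu^j$. Hence
\begin{equation}\label{eq:HS}
\sum_{x,y}K_k(x,y)^2=O(\rho^{2k}+nk^2\theta^{2k}).
\end{equation}

Let $r=\lfloor(1-\eps/2)\ln n/\ln\rho\rfloor$. The routes of duration $r$, of all types together, have total weight $nd(d-1)\rho^{r-1}$. Choose one with probability proportional to its weight. Since $(d-1)q\le\rho$, a given route $\gamma_0$ of duration $k$ occurs as its segment at a given position with probability at most $w(\gamma_0)/(nd(d-1)\rho^{k-1})$.

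Call a pair of non-consecutive entries \emph{bad} if it spans a saturated type. Such a type has $W\ge1$. By Lemma~\ref{lem:basic}(a) and~\eqref{eq:HS}, the probability of a bad pair at two given times $k$ apart is therefore
\[
O\bigl(\rho^k/n+k^2(1-c)^k\bigr).
\]
For $k\le L$, a bad pair encloses a closed walk by Lemma~\ref{lem:basic}(c). This is impossible if the girth exceeds $2L$, and otherwise has probability $O(3^{-L})$ by Lemma~\ref{lem:basic}(b). So the expected sum of the durations of all bad pairs is $O(r/L)$. With probability at least $1/2$ this sum is $O(r/L)$ and the type of the whole route is not saturated.

Apply the reduction of Section~\ref{sec:upper} to these routes. The resulting jumps have total duration $O(r/L)$, so by~\eqref{eq:binom} only $e^{O(\kappa r)}$ shapes occur. Since $W(a,b,k)\le3^k$, the routes that reduce to a given sketch $A$ have total weight at most $e^{O(r/L)}w(A)$. Consequently
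\[
\sum_{a,b}\min\{1,Z(a,b,r)\}\ge e^{-O(\kappa r)}nd^2\rho^r.
\]
Each pair of vertices accounts for $d^2$ terms. So $\sum_{u,v}M_{r}(u,v)\ge n^{2-\eps}$ for large $n$, and $\tau(G)\le r$.
\end{proof}

\subsection{When saturation decides the answer}

Define $\tau_0(G)$ in the same way as $\tau(G)$, but with $W$ in place of $Z$. This is the time predicted by the plain expected number of paths.

\begin{proposition}\label{prop:gap}
Let $q=1/d$. For every $\delta>0$ there is a locally sparse sequence of expanders with $\tau_0(G)\le30\ln n$ and $\tau(G)\ge(1-o(1))\ln n/(2\delta)$.
\end{proposition}

\begin{proof}
Replace each edge of a cubic expander by a sufficiently long, fixed chain of copies of $K_4$ minus an edge. This gives cubic expanders $H$ on $N$ vertices whose balls of radius $s$ have at most $Ce^{\delta s}$ vertices. Let $m\to\infty$ sufficiently slowly. There is an $m$-regular graph $F$ on the same vertex set with diameter at most $2\ln N/\ln m$~\cite{BV}. After relabeling, it has no edge in common with $H$~\cite{SS}.

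Replace each vertex by a clique on $m$ vertices, and join two cliques completely if they are adjacent in $H$. Add a perfect matching that has one edge between two cliques for each edge of $F$. The resulting graph $G$ has degree $d=4m$, and it is an expander because $H$ is.

For $j\ge3$, any two vertices of a clique, equal or not, are joined inside it by at least $(m-3)^{j-1}$ non-backtracking walks of length $j$. Let $s=\lceil12\ln m\rceil$. For large $m$, the ways to cross a clique between prescribed vertices in $s$ rounds have total weight at least $(1.2^s-3s^2)/m\ge d$. This pays for the next matching edge. Following a shortest path in $F$, we find for all $u,v$ a type from $u$ to $v$ with $W\ge1$ and duration at most $30\ln n$. Thus $\tau_0(G)\le30\ln n$.

Without the matching, push informs at most $f(s)=\min\{2^s,Cme^{\delta s}\}$ vertices in $s$ rounds. By dominated convergence,
\[
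\beta=\sum_{s\ge0}f(s)e^{-2\delta s}/d\longrightarrow0.
\]
Split the path of the rumor at its matching edges, each of which is open with probability $1/d$ in a given round. The expected number of vertices informed after $t$ rounds is then at most
\[
Cme^{2\delta t}\sum_{j\ge0}\beta^j=n^{o(1)}e^{2\delta t}.
\]
Theorem~\ref{thm:main}(b) now gives the bound on $\tau(G)$.
\end{proof}

\end{document}
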